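# A Complexity Dichotomy for the Nucleolus and the Kernel of Bipartite $b$-Matching Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of the nucleolus of transportation games, that is, non-simple bipartite $b$-matching games, for every set of allowed capacities. If all capacities lie in $\{g,2g\}$ for some $g$, the nucleolus is computable in polynomial time. For every other set it is $\mathrm{FP}^{\mathrm{NP}}$-complete, and a player's payoff is NP-hard to approximate within $|N|^{1-\varepsilon}$. The hardness does not depend on the lexicographic definition of the nucleolus: finding *any* allocation in the kernel is already $\mathrm{FP}^{\mathrm{NP}}$-complete. We prove the same about the kernel of simple bipartite $b$-matching games with $b\equiv k$, for every $k\ge3$.

## 1 Introduction

Suppose that suppliers and retailers trade a single good. Each firm can handle a limited number of units, and each unit shipped along a route yields a known profit. A best shipping plan is easy to find, but the firms must also agree on how to divide what it earns.

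Let $G=(N,E)$ be a graph with positive integer capacities $b_v$ and non-negative rational edge weights $w_e$. A *$b$-matching* is a vector $f\in\mathbb Z_{\ge0}^E$ with $d_f(v):=\sum_{e\ni v}f_e\le b_v$ for all $v$. It is *simple* if $f\le1$. In the *non-simple $b$-matching game* the players are the vertices, and the value $\nu(S)$ of a coalition $S$ is the largest weight of a $b$-matching in $G[S]$. The *simple* game admits only simple $b$-matchings. A non-simple game on a bipartite graph is a *transportation game* [22].

An *allocation* is a vector $x\in\mathbb R^N$ with $x(N)=\nu(N)$. The *excess* of $S$ is $e(S,x)=x(S)-\nu(S)$, and the *core* consists of the allocations with no negative excess. The *nucleolus* [23] is the non-negative allocation that lexicographically maximizes the list of excesses of the non-empty proper coalitions, sorted in non-decreasing order.

A much weaker requirement is that no player has a better threat against another than the other has in return. Put
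$$m_{uv}(x)=\min\{e(S,x): u\in S,\ v\notin S\}.$$
The *kernel* [6] of one of our games is the set of allocations with $m_{uv}(x)=m_{vu}(x)$ for all $u\ne v$. It contains the nucleolus.

Könemann, Toth and Zhou [17] proved that recognizing the nucleolus of a simple bipartite game with $b\equiv3$ is NP-hard. They also computed the nucleolus of transportation games with $b\equiv2$. This leaves two questions. For which capacities is the nucleolus tractable when edges may be reused? And where it is intractable, can one at least find some allocation in the kernel? We answer both.

**Theorem 1.** *Let $\mathcal B$ be a set of positive integers, and consider the transportation games whose capacities lie in $\mathcal B$.*

1. *If $\mathcal B\subseteq\{g,2g\}$ for some $g$, the nucleolus is computable in polynomial time.*
2. *Otherwise the following hold, even when the maximum degree is bounded by a constant depending on $\mathcal B$.*
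   - *Computing the nucleolus is $\mathrm{FP}^{\mathrm{NP}}$-complete, and so is finding any element of the kernel.*
   - *Deciding whether a given allocation is the nucleolus is $\Delta_2^p$-complete.*
   - *For every $\varepsilon>0$, it is NP-hard to approximate a given player's payoff in the nucleolus within a factor $|N|^{1-\varepsilon}$.*

For instance, the sets $\{3\}$ and $\{3,6\}$ are tractable, while $\{1,3\}$, $\{2,3\}$ and $\{1,2,4\}$ are not. The hardness of the kernel carries over to the simple games of [17].

**Theorem 2.** *For every $k\ge3$, finding an element of the kernel of a simple bipartite $b$-matching game with $b\equiv k$ is $\mathrm{FP}^{\mathrm{NP}}$-complete, even for bounded degree.*

The bound on $k$ is tight. For $b\le2$, finding a coalition of minimum excess is a weighted matching problem (cf. [4, 8]), and so the algorithm of Faigle, Kern and Kuipers [9] finds a kernel element in polynomial time.

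Section 2 proves the hardness results. Its main tool, Theorem 7, enlarges a game so that its whole kernel is a single point, prescribed in all but two coordinates. Those two coordinates reveal the value of a minimum excess problem. Section 3 derives Theorem 1(1) from a statement that does not need bipartiteness.

**Theorem 3.** *The nucleolus of a non-simple $b$-matching game with $b\le2$ and non-empty core is computable in polynomial time on arbitrary graphs.*

### 1.1 Related Work

For $b\equiv1$, the nucleolus was computed by Solymosi and Raghavan [24] on bipartite graphs and by Könemann, Pashkovich and Toth [15] on all graphs. Bateni et al. [2] treated bipartite games in which one side has unit capacities. They showed that the intersection of the core and the kernel then describes the balanced outcomes of network bargaining, a notion studied by Kleinberg and Tardos [14]. See [3] for a survey.

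Core membership is coNP-complete for simple bipartite games with $b\equiv3$, by Biró et al. [4], and for transportation games, by Gangam, Taherijam and Vazirani [10]. Hardness of core membership does not by itself make the nucleolus hard. The reduction in [17] bridges this gap by attaching to every vertex a private gadget from [4]. We also attach private gadgets, but ours are long paths. The hardness result of [17] holds for unit weights, whereas our instances are weighted.

Faigle, Kern and Kuipers [9] find a kernel element whenever minimum excess coalitions can be found efficiently. Theorem 7 is a partial converse for transportation games. Greco et al. [11] showed that *recognizing* kernel elements is $\Delta_2^p$-complete for some compact representations of games. We know of no earlier hardness result for *finding* a kernel element of a $b$-matching game.

Our algorithm follows the approach of Pashkovich [21], Könemann and Toth [16], and Ebert and Ellerbrock [8], who reduce the nucleolus to minimum excess problems with one side constraint. For simple games with $b\le2$, the resulting problem is equivalent to a shortest non-zero cycle problem [8], which is listed as open in [1].

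Theorem 3 covers non-simple games with $b\equiv2$ on general graphs, about which [17] asks. These particular games are fractional matching games scaled by two, and so they are also covered by Chen, Lu and Zhang [5].

### 1.2 The Kernel and Prices

Our games are superadditive and have $\nu(\{v\})=0$. For such games the equations above, which in general define the *prekernel*, define the kernel. In particular, their solutions are non-negative [19]. The nucleolus belongs to the kernel [23], so a kernel with one element is the nucleolus.

If $\nu$ is computable in polynomial time, the nucleolus is computable in $\mathrm{FP}^{\mathrm{NP}}$ [12]. This gives all the upper bounds in our completeness statements. Hardness for $\mathrm{FP}^{\mathrm{NP}}$ refers to metric reductions [18], which make one query. For the kernel, our reductions work with any kernel element as the answer.

The bipartite $b$-matching polytope is integral. This has two standard consequences for transportation games: the core is non-empty, and multiplying all capacities by $g$ multiplies $\nu$, the kernel and the nucleolus by $g$.

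It is convenient to describe non-simple games by *prices* $\pi_v\ge0$ and edge *costs* $c_{uv}\le\pi_u+\pi_v$. We call this a *priced graph*, and we set
$$w_{uv}=\pi_u+\pi_v-c_{uv},\qquad x^\circ_v=b_v\pi_v .$$
A *plan* $(S,f)$ is a non-empty coalition $S$ with a $b$-matching $f$ in $G[S]$. Its cost is
$$\operatorname{cost}(S,f):=c\cdot f+\sum_{v\in S}\pi_v\bigl(b_v-d_f(v)\bigr)=x^\circ(S)-w\cdot f. \tag{1}$$
Thus $e(S,x^\circ)$ is the least cost of a plan on $S$. The summands indexed by $v$ are the *slack terms*, and $v$ is *saturated* if $d_f(v)=b_v$. A plan is *connected* if the edges used by $f$ connect $S$. The cost of a plan is the sum of the costs of its components.

## 2 Hardness

Fix coprime integers $p>q\ge1$ with $p\ge3$. We reduce from the following optimization problem.

**Problem 4 (Cheapest Rooted Trade).** A *network* $\mathcal H$ is a bipartite graph with capacities at most $p$, rational edge costs $c$, and a root $s$. A *trade* is a non-zero $b$-matching $f$ with $d_f(v)\in\{0,b_v\}$ for all $v\ne s$. It is *rooted* if $d_f(s)=b_s$. Find the least cost $\operatorname{val}(\mathcal H)$ of a rooted trade.

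For $P>0$, call $\mathcal H$ *$P$-positive* if it has a rooted trade and every trade costs at least $P$. Put $\|\mathcal H\|=p\sum_e|c_e|$. Then $|c\cdot f|\le\|\mathcal H\|$ whenever $0\le f\le p$. In particular, a $P$-positive network satisfies $P\le\operatorname{val}(\mathcal H)\le\|\mathcal H\|$.

**Theorem 5.** *Let $F$ be a graph on $n\ge2$ vertices, with positive integer vertex weights of total $Q$. Let $\alpha$ be the largest weight of an independent set, and let $P\ge1$ and $U\ge\alpha$ be given integers. One can construct in polynomial time a $P$-positive network $\mathcal H$ with capacities in $\{p,q\}$ and*
$$\operatorname{val}(\mathcal H)=(2n^2+2)P+U-\alpha .$$
*It has bounded degree and $n^{O(1)}$ vertices, and $\|\mathcal H\|\le n^{O(1)}(P+U+Q)$. The capacity of its root depends only on $p$ and $q$.*

We use this theorem in Section 2.1 and prove it in Section 2.2.

### 2.1 The Reduction

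A *$P$-seed* is a bipartite priced graph $H$ with two *roots* $s_1,s_2$ of equal capacity in different components, such that:

- every plan costs at least $P$;
- every plan with $f\ne0$ costs at least $P$ even when the slack terms of the roots are omitted.

Let $\omega_i$ be the least cost of a plan containing $s_i$. Let $\bar b$ be the largest capacity, and put
$$C=\bar b\sum_{e\in E(H)}|c_e|,\qquad Y=C+\bar b\max_v\pi_v,\qquad K=\lceil \bar bY/P\rceil .$$
The plan consisting of $s_i$ alone shows that $Y-C\ge\omega_i\ge P$.

We extend $H$ to a priced graph $G$. The new edges are of two kinds, *bonds* and *links*. Join $s_1$ and $s_2$ by a bond. To each non-root vertex $v$ of $H$ attach two pendant paths, its *arms*, whose new vertices all have capacity $b_v$. Read outwards from $v$, the edges of the two arms are
$$\text{bond},\ \underbrace{\text{link},\text{bond},\dots,\text{link},\text{bond}}_{K\text{ links}}
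\qquad\text{and}\qquad
\underbrace{\text{link},\text{bond},\dots,\text{link},\text{bond}}_{K\text{ links}} .$$
Bonds cost $0$, and these links cost $P/b_v$. The last vertex of each arm, its *tip*, has price $P/b_v$. All other new vertices have price $Y$.

The graph $G$ is bipartite and its weights are non-negative. Every new edge is a bridge, and the bonds form a perfect matching. We identify an edge with the coalition of its ends. A coalition *splits* a bond if it contains exactly one end.

**Lemma 6.** *The vector $x^\circ$ lies in the core of the transportation game on $G$. At $x^\circ$, bonds have excess $0$, links and tips have excess $P$, and every coalition that splits a bond has excess at least $P$. Moreover, $m_{s_1s_2}(x^\circ)=\omega_1$ and $m_{s_2s_1}(x^\circ)=\omega_2$.*

*Proof.* Let $(S,f)$ be a connected plan such that $S$ is not a bond. We claim that its cost is at least $P$, and at least $\omega_i$ if $s_i$ is the only root in $S$.

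First let $S\subseteq V(H)$. If $f$ does not use $s_1s_2$, this is a plan of $H$ and the claim holds. Otherwise $S$ contains both roots and $f$ also uses an edge of $H$. Discard the bond and the slack terms of the roots. This does not increase the cost, and what remains is at least $P$ by the definition of a seed.

Now let $S$ contain a new vertex. The edges of $H$ contribute at least $-C$ to (1), and all other terms are non-negative. If some new vertex of $S$ other than a tip is unsaturated, the cost is at least $Y-C$. Otherwise there are three cases.

- $S$ is a single tip. Its cost is $P$.
- An edge on an arm of $v$ is used $b_v$ times. Then $S$ is that edge. It is a link, and the cost is $P$.
- An edge on an arm of $v$ is used $j$ times, where $0<j<b_v$. By saturation, the multiplicities along the whole arm alternate between $j$ and $b_v-j$. Hence all $K$ links are used, and the cost is at least $KP/\bar b-C\ge Y-C$.

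Tips and links contain no root, so the claim follows.

Plans on a bond have non-negative cost, and using each bond to capacity gives a plan on $N$ of cost $0$. Hence $x^\circ$ is in the core. The other assertions follow by splitting plans into components. For the upper bound $m_{s_1s_2}(x^\circ)\le\omega_1$, take the component of $s_1$ in a plan of $H$ that attains $\omega_1$, and likewise for $s_2$. ∎

**Theorem 7 (Pinning).** *The kernel of the transportation game on $G$ consists of the single allocation*
$$x^\circ+\tfrac12(\omega_2-\omega_1)(\chi_{s_1}-\chi_{s_2}),$$
*where $\chi_v$ is the unit vector of $v$.*

*Proof.* Let $x$ be in the kernel and put $y=x-x^\circ$. Then $y(N)=0$ and $e(S,x)=e(S,x^\circ)+y(S)$. Write $e(S)$ for $e(S,x)$ and $m_{uv}$ for $m_{uv}(x)$. Let $\mu\le0$ be the minimum of $e(S)$ over all $S\subseteq N$, including the empty set. Call $S$ *critical* if $e(S)=\mu$.

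*Step 1: every bridge has non-negative excess.*

Each vertex $u$ is missed by some critical set. If $\mu=0$, take the empty set. If $\mu<0$, a critical set $S$ is non-empty and proper. Should it contain $u$, pick $v\notin S$. Then $m_{vu}=m_{uv}=\mu$, which gives a critical set without $u$.

Let $uv$ be a bridge. Partition $N$ into $N_u\ni u$ and $N_v\ni v$ so that no other edge joins the two parts. Take critical sets $S_1\not\ni u$ and $S_2\not\ni v$, and put
$$T=(S_1\cap N_u)\cup(S_2\cap N_v),\qquad T'=(S_2\cap N_u)\cup(S_1\cap N_v).$$
The values of $S_1$, $S_2$ and $T$ are the sums of the values of their two parts. The value of $T'$ is at least that sum. Hence $e(T)+e(T')\le2\mu$, and $T$ is a critical set missing both $u$ and $v$. Now
$$\mu\le e(T\cup\{u,v\})\le\mu+e(\{u,v\}),$$
which proves the step.

In particular, $y$ has a non-negative sum on every bond. The bonds partition $N$ and $y(N)=0$, so
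$$y_u+y_{u'}=0\quad\text{for every bond }uu'. \tag{2}$$

*Step 2: the bonds on an arm.*

Write a bond on an arm as $uu'$, where the *inner* end $u$ is the one closer to $H$. Let $Z_u$ be the part of the arm from $u'$ to the tip. Unless $u'$ is the tip, let $u'u''$ be the link at $u'$. Define
$$\rho_u=\min\{x_{u'},\ e(\{u',u''\})\},$$
omitting the second term if $u'$ is the tip.

The set $Z_u$ induces a path with equal capacities. Each of its subsets therefore has an optimal $b$-matching that is a multiple of a matching. So the excess of such a subset is a sum of excesses of edges and single vertices. These are non-negative, by Step 1 and because $x\ge0$. It follows that every subset of $Z_u$ has non-negative excess, and that the least excess of a subset containing $u'$ is $\rho_u$.

Since $u$ is the only outside neighbour of $Z_u$,
$$e(S)=e(S\cap Z_u)+e(S\setminus Z_u)\quad\text{whenever }u\notin S. \tag{3}$$
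Applying (3) to a critical set that misses $u$, we obtain a critical set $S_u$ that misses $u$ and all of $Z_u$. Hence
$$m_{uu'}=m_{u'u}=\mu+\rho_u. \tag{4}$$

We claim that
$$\rho_u<P\ \Longrightarrow\ y_u>0. \tag{5}$$
We argue by induction on $|Z_u|$. If $\rho_u=x_{u'}$, then (2) gives $y_u=x^\circ_{u'}-\rho_u\ge P-\rho_u>0$. Otherwise $\rho_u=P+y_{u'}+y_{u''}$, so that
$$y_u=P-\rho_u+y_{u''}.$$
The vertex $u''$ is the inner end of the next bond. The coalition $S_u\cup\{u',u''\}$ splits that bond and has excess $\mu+\rho_u$. By (4), $\rho_{u''}\le\rho_u<P$. By induction $y_{u''}>0$, and (5) follows.

*Step 3: $\mu=0$, and every coalition that splits a bond has excess at least $P$.*

Define the *level* of any bond $uu'$, including $s_1s_2$, as $m_{uu'}-\mu$. Let $\rho$ be the least level, and suppose that $\rho<P$.

Choose a bond $uu'$ of level $\rho$ as follows. If $s_1s_2$ has level $\rho$, choose it, and use (2) to name its ends so that $y_u\ge0$. Otherwise choose a bond of level $\rho$ that is innermost among such bonds on its arm, and let $u$ be its inner end.

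Let $S$ be inclusion-wise minimal among the coalitions with $u\in S$, $u'\notin S$ and $e(S)=\mu+\rho$. Every bond split by $S$ has level $\rho$.

Suppose that $S$ contains the outer end of an arm bond but not its inner end $t$. By the choice of $uu'$, we have $u\notin Z_t$. By (3), deleting $Z_t$ from $S$ does not increase the excess. This contradicts the minimality of $S$.

So whenever $S$ splits an arm bond it contains the inner end, where $y$ is positive by (5). If $S$ splits $s_1s_2$, then this is the chosen bond and $S$ contains the end $u$ with $y_u\ge0$. Together with (2), this gives $y(S)\ge0$. Lemma 6 now yields
$$\mu+\rho=e(S)\ge e(S,x^\circ)\ge P,$$
contrary to $\mu\le0$ and $\rho<P$.

Thus $\rho\ge P$, and no critical set splits a bond. By (2), a critical set $S$ has $y(S)=0$, so $\mu=e(S,x^\circ)\ge0$. This proves the step.

*Step 4: the allocation.*

Every link and every tip splits a bond. By Step 3 and Lemma 6, $y$ has a non-negative sum on each of them.

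For a non-root $v$, the two arms form one path through $v$. This path is partitioned by its bonds, so $y$ sums to zero on it. It is also partitioned by its links and its two tips, so $y$ sums to zero on each of these. Starting at a tip and alternating between bonds and links, we find that $y$ vanishes on the whole path.

Therefore $y=\tau(\chi_{s_1}-\chi_{s_2})$ for some $\tau$. By Lemma 6, the equation $m_{s_1s_2}=m_{s_2s_1}$ reads $\omega_1+\tau=\omega_2-\tau$. This determines $x$. The kernel is non-empty, so the theorem follows. ∎

We next turn networks into seeds. Given a $P$-positive network $\mathcal H$, give every vertex the price $2\|\mathcal H\|$. A plan with a non-zero slack term then costs at least $\|\mathcal H\|\ge\operatorname{val}(\mathcal H)$. In every other plan $f$ is a trade, and it is rooted if the plan contains the root. If we omit the slack term of the root and $f\neq0$, it is still true that either another slack term is non-zero or $f$ is a trade. This gives two kinds of $P$-seed.

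- **(a)** Take the disjoint union of two $P$-positive networks $\mathcal H_1,\mathcal H_2$ whose roots have equal capacity. Then $\omega_i=\operatorname{val}(\mathcal H_i)$.
- **(b)** Take one such network $\mathcal H$ with root $s_1$, and an isolated root $s_2$ of the same capacity and price $P/b_{s_2}$. Then $\omega_1=\operatorname{val}(\mathcal H)$ and $\omega_2=P$. By Theorem 7, the kernel pays $s_2$ exactly $(\operatorname{val}(\mathcal H)+P)/2$.

For the networks of Theorem 5, the graph $G$ has bounded degree and at most $n^{O(1)}(P+U+Q)/P$ vertices.

*Proof of Theorem 1(2).* If $\mathcal B$ lies in no set $\{g,2g\}$, it has two elements $p'>q'$ with $p'\ne2q'$. Dividing by their greatest common divisor gives coprime $p>q$ with $p\ge3$. By scaling, it suffices to prove hardness for the capacities $\{p,q\}$.

For a Boolean formula in $z_1,\dots,z_m$, let $\lambda$ be its lexicographically largest satisfying assignment, read as a binary number, or $0$ if there is none. Krentel [18] showed that computing $\lambda$ is $\mathrm{FP}^{\mathrm{NP}}$-complete and that deciding its parity is $\Delta_2^p$-complete.

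Using auxiliary variables, write a CNF formula whose satisfying assignments project onto those of the given formula together with the all-zero assignment. Let it have $h$ clauses. Build a vertex-weighted graph $F$ as follows.

- Each clause gives a clique with one vertex for each of its literals, of weight $2^{m+1}$.
- Each $z_j$ gives one more vertex, labelled with the literal $z_j$, of weight $2^{m-j}$.
- Vertices with complementary literals are adjacent.

The largest weight of an independent set is $\alpha=2^{m+1}h+\lambda$.

Apply Theorem 5 with $P=U=Q$ and use seed (b). The game has polynomial size. Any element of its kernel reveals $\operatorname{val}(\mathcal H)$, and hence $\alpha$ and $\lambda$. This proves the first assertion.

Let $F'$ arise from $F$ by raising the weight of the extra vertex for $z_m$ from $1$ to $2$. Its optimum is $\alpha+1$ if $\lambda$ is odd, and $\alpha$ otherwise. Apply Theorem 5 to $F$ and to $F'$, both with $P=U=Q+1$, and use seed (a). By Theorem 7, the known allocation $x^\circ$ is the nucleolus if and only if $\lambda$ is even. This proves the second assertion.

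For the third, take a CNF formula with $h$ clauses and $n$ literal occurrences. Let $F$ consist only of the clause cliques and the edges between complementary literals. Give each vertex weight $\Lambda=n^d$, where $d$ is a constant. Use $P=1$, $U=h\Lambda$ and seed (b).

The payoff of $s_2$ is at most $n^2+2$ if the formula is satisfiable, and at least $\Lambda/2$ otherwise. The game has at most $n^{d_0+d}$ players, where $d_0$ does not depend on $d$. For large $d$, the ratio of the two payoffs exceeds $|N|^{1-\varepsilon}$. ∎

### 2.2 Cheapest Rooted Trade

We prove Theorem 5 in two steps. In both, we modify costs by adding a linear function of $f$ to $c\cdot f$, which amounts to changing the edge costs.

#### Step I: capacities 1, 2 and 3

Let the vertices $1,\dots,n$ of $F$ have weights $\gamma_1,\dots,\gamma_n$. Create vertices $u_0,\dots,u_n$ of capacity $2$, a root $s$ of capacity $1$ adjacent to $u_0$, and a vertex $t$ of capacity $1$ adjacent to $u_n$. Join $u_{i-1}$ to $u_i$ by two new paths of length $2n$, the *main route* and the *bypass* of $i$. Their inner vertices have capacity $2$.

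Call all of these edges *tracks*, and give each of them cost $P$. Add $\gamma_i$ to the cost of the first edge of the bypass of $i$. Add $U-Q$ to the cost of $su_0$.

For each edge $e$ of $F$, create a vertex $r_e$ of capacity $1$. For each end $i$ of $e$, choose a vertex $z$ on the main route of $i$ at odd distance from $u_{i-1}$, using different vertices for different edges. Raise its capacity to $3$, join it to $r_e$ by an edge of cost $0$, and write $r(z)=r_e$. The resulting graph is bipartite and has maximum degree at most $4$.

Finally, with $M=(2n^2+2)P+U+Q$, add to the cost the function
$$M\sum_{z:\,b_z=3}\Bigl(\frac{d_f(z)}3-f_{z\,r(z)}\Bigr). \tag{6}$$

**Lemma 8.** *This network is $P$-positive and has value $(2n^2+2)P+U-\alpha$.*

*Proof.* In a trade, every summand of (6) is $0$ or $1$. Before (6) is added, only $su_0$ can have negative cost, and it contributes at least $-Q$. So a trade with a non-zero summand costs at least $M-Q=(2n^2+2)P+U$.

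Consider a trade in which all summands vanish. Every used vertex $z$ of capacity $3$ then uses its edge to $r(z)$. On the tracks, $s$ and $t$ have degree $0$ or $1$, and all other vertices have degree $0$ or $2$.

If $s$ is unused, the trade uses some track and costs at least $P$. If $s$ is used, its component on the tracks is a path from $s$ to $t$. Let $I$ be the set of those $i$ whose main route lies on this path. Each $r_e$ has capacity $1$, so $I$ is independent in $F$. The path costs
$$(2n^2+2)P+U-\gamma(I),$$
and all other tracks have positive cost. Conversely, every independent set $I$ gives a rooted trade of exactly this cost. ∎

#### Step II: capacities $p$ and $q$

Put $\mathcal C_0=\{p,q\}$ and
$$\mathcal C_{i+1}=\mathcal C_i\cup\{a-a':a,a'\in\mathcal C_i,\ a>a'\}.$$
By Euclid's algorithm, $1$ eventually appears. Hence $\mathcal C_r=\{1,\dots,p\}$ for some constant $r$, and this set contains $1$, $2$ and $3$.

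**Lemma 9.** *A $P$-positive network $\mathcal H$ with capacities in $\mathcal C_{i+1}$ can be transformed, by attaching at most one leaf to each vertex and changing capacities and costs, into a $P$-positive network of the same value with capacities in $\mathcal C_i$.*

*Proof.* Let $L$ be the set of vertices whose capacity is not in $\mathcal C_i$. For $v\in L$, write $b_v=a_v-a'_v$ with $a_v,a'_v\in\mathcal C_i$, by a fixed rule that depends only on $b_v$ and $i$. Raise the capacity of $v$ to $a_v$ and attach a leaf $\ell_v$ of capacity $a'_v$ by an edge of cost $0$. If the root $s$ is in $L$, let $\ell_s$ be the new root. Add to the cost the function
$$2p\|\mathcal H\|\sum_{v\in L}\Bigl(\frac{d_f(v)}{a_v}-\frac{f_{v\ell_v}}{a'_v}\Bigr).$$

No vertex of $L$ is the new root. So in a new trade each $v\in L$ has degree $0$ or $a_v$, and its summand is either $0$ or at least $1/p$.

If some summand is positive, the trade costs at least $2\|\mathcal H\|-\|\mathcal H\|\ge\operatorname{val}(\mathcal H)\ge P$. If all summands vanish, every used $v\in L$ has degree $a_v-a'_v$ on the old edges. The restriction to the old edges is then a trade of $\mathcal H$ of the same cost, and it is rooted if the new trade is.

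Conversely, a rooted trade of $\mathcal H$ extends to a new rooted trade of the same cost: use $v\ell_v$ exactly $a'_v$ times for every used $v\in L$. ∎

*Proof of Theorem 5.* Start from Lemma 8 and apply Lemma 9 $r$ times. Each application at most doubles the number of vertices, raises the maximum degree by at most one, and multiplies $\|\mathcal H\|$ by a polynomial in the size of the graph. The first root has capacity $1$, so the capacity of the last root depends only on $p$ and $q$. ∎

### 2.3 Simple $b$-Matching Games

Fix $k\ge3$. Let $\Gamma$ be a transportation game with sides $A$ and $B$ and capacities at most $3$. We build a simple game $\Gamma'$ with $b\equiv k$ in which each player of $\Gamma$ becomes a tree, called a *cell*.

- The cell of $i\in A$ consists of $i$ and $k-b_i$ leaves adjacent to it.
- The cell of $j\in B$ consists of a hub, $b_j$ *ports* adjacent to the hub, and $k-2$ leaves adjacent to each port.

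For each edge $ij$ of $\Gamma$, join $i$ to every port of $j$ by a *light* edge of weight $w_{ij}$. Let $n$ be the number of vertices, and let $R$ be one plus the total light weight. The edges inside the cells are *heavy* and have weight $W=24n^2R$. The graph is bipartite.

Let $h(S)$ be the number of heavy edges inside $S$. These edges form a simple $b$-matching, and every optimal one contains them all because $W>R$. Hence the value function $\nu'$ of $\Gamma'$ satisfies
$$0\le\nu'(S)-Wh(S)\le R. \tag{7}$$
Using all heavy edges leaves capacity $b_i$ at $i\in A$ and capacity $1$ at each port. So if $S$ is the union of the cells of a coalition $\bar S$, then
$$\nu'(S)=Wh(S)+\nu(\bar S). \tag{8}$$

The heavy edges alone define a graph game, whose nucleolus splits each edge weight equally between its ends [7]. The proof of the next lemma shows that the kernel of $\Gamma'$ stays close to this split.

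**Lemma 10.** *Let $x$ be in the kernel of $\Gamma'$. For each player $v$ of $\Gamma$ with cell $Q_v$, put $\bar x_v=x(Q_v)-Wh(Q_v)$. Then $\bar x$ is in the kernel of $\Gamma$.*

*Proof.* Let $\delta(S)$ be the set of heavy edges leaving $S$. Put $z_u=x_u-\frac W2|\delta(\{u\})|$ and
$$\varphi(S)=x(S)-Wh(S)=z(S)+\tfrac W2|\delta(S)|.$$
The function $\varphi$ is submodular. By (7), we have $\varphi(S)-R\le e(S,x)\le\varphi(S)$, and the value of $\varphi$ on the set of all players lies in $[0,R]$. Let $M_{uv}$ be the minimum of $\varphi(S)$ subject to $u\in S$ and $v\notin S$. The kernel equations give
$$|M_{uv}-M_{vu}|\le R. \tag{9}$$

We first show that $\varphi\ge-nR$. Let $S^*$ minimize $\varphi$ and suppose that $\mu:=\varphi(S^*)<0$. Then $S^*$ misses some player. By (9), for each $u\in S^*$ there is a set $S_u\not\ni u$ with $\varphi(S_u)\le\mu+R$. By submodularity, for every set $X$,
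$$\varphi(X\cap S_u)\le\varphi(X)+\varphi(S_u)-\mu\le\varphi(X)+R.$$
Intersecting $S^*$ with all the sets $S_u$ gives the empty set. Hence $0\le\mu+nR$.

Put $D=2nR$. If $S$ is a union of cells, then $\varphi(S)=z(S)$, and the same holds for its complement. Applying the lower bound to both sets, we obtain
$$|z(S)|\le D\quad\text{and}\quad e(S,x)\le D\qquad\text{for every union of cells }S. \tag{10}$$

For a heavy edge $uv$, let $T_{uv}$ be the component containing $u$ when $uv$ is deleted from its cell. Put
$$\beta_{uv}=\varphi(T_{uv})=z(T_{uv})+\tfrac W2\ge-D.$$
For any $S$, consider the indicator function of $S$ minus the sum of the indicator functions of $T_{uv}$ over $uv\in\delta(S)$ with $u\in S$. It takes equal values at the two ends of each heavy edge. So it is constant on each cell $Q$, and its absolute value there is at most $|Q|$. By (10),
$$\Bigl|\varphi(S)-\sum_{uv\in\delta(S),\ u\in S}\beta_{uv}\Bigr|\le nD.$$
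The sum has fewer than $n$ terms, each at least $-D$. Consequently
$$\varphi(S)\ge\beta_{uv}-2nD\quad\text{whenever }uv\text{ is heavy},\ u\in S,\ v\notin S. \tag{11}$$

Thus $\beta_{uv}-2nD\le M_{uv}\le\beta_{uv}$, and (9) gives $|\beta_{uv}-\beta_{vu}|\le2nD+R$. By (10), we also have $\beta_{uv}+\beta_{vu}\ge W-D$. Hence $\beta_{uv}\ge W/2-2nD$. By (11), every $S$ that is not a union of cells satisfies
$$e(S,x)\ge W/2-4nD-R\ge3n^2R>D.$$

Comparing this with (10), we see that for $u$ and $v$ in different cells the minimum defining $m_{uv}(x)$ is attained at a union of cells. By (8), such a union has the same excess at $x$ as the corresponding coalition of $\Gamma$ has at $\bar x$. So $\bar x$ is an allocation of $\Gamma$ that satisfies all the kernel equations. ∎

*Proof of Theorem 2.* Apply Lemma 10 to the hard instances of Theorem 1(2) for $\mathcal B=\{2,3\}$. The construction takes polynomial time and keeps the degrees bounded. ∎

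## 3 Positive Results

We use the scheme of Maschler, Peleg and Shapley [20] for a game with non-empty core. Let $X_0$ be the core. As long as $X_\ell$ is not a single point, let $D_\ell$ be the linear space spanned by the differences of its points, and solve
$$\max\ \epsilon\quad\text{subject to}\quad x\in X_\ell,\qquad e(S,x)\ge\epsilon\ \text{ for all }S\text{ with }a(S)\ne0\text{ for some }a\in D_\ell .$$
Let $X_{\ell+1}$ be the set of allocations attaining the optimum. The dimension drops in every round, and the last set consists of the nucleolus.

It is enough to let $a$ range over a basis of $D_\ell$. We can therefore separate over all these programs with the following two procedures.

**Lemma 11.** *In a non-simple game with $b\le2$, the following can be done in polynomial time.*

1. *Given an allocation $x$, find a violated core constraint or report that there is none.*
2. *Given a core allocation $x$ and $a\in\mathbb Q^N$, find a coalition of least excess among those with $a(S)\ne0$.*

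*Proof.* We may assume that $x\ge0$. Put $\pi_v=x_v/b_v$ and $c_{uv}=\pi_u+\pi_v-w_{uv}$, so that (1) describes the excesses at $x$. Let $V_2$ be the set of vertices of capacity $2$. A connected plan is one of the following:

- a single vertex;
- a doubled edge or a cycle in $G[V_2]$;
- a path whose inner vertices lie in $V_2$.

An edge of negative cost in $G[V_2]$ gives a violated core constraint. So we may assume that all cycles and doubled edges have non-negative cost.

In both tasks it suffices to consider connected plans. For the second task, this holds because a plan with $a(S)\neq0$ has a component with non-zero $a$-sum, and all its other components have non-negative cost. Single vertices are checked directly.

A *tour* is a walk $s,v_1,\dots,v_h,t$ whose inner vertices lie in $V_2\setminus\{s,t\}$. Inner vertices may repeat, and we allow $s=t$ if $s\in V_2$. The *cost* of a tour is the sum of the costs of its edges, counted with multiplicity, plus $\pi_s(b_s-1)+\pi_t(b_t-1)$ if $s\ne t$. Its *label* is $a(\{s,t\})+\sum_i a_{v_i}$. Every connected plan with an edge is a tour with at most $|N|$ edges, with the same cost and with label $a(S)$.

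Conversely, if a tour repeats an inner vertex, cut out the closed walk between a closest pair of repetitions. This closed walk is a cycle or a doubled edge in $G[V_2]$. Continuing in this way, we split the tour into one connected plan and several cycles and doubled edges. Their costs add up to the cost of the tour, and their $a$-sums add up to its label.

It follows that a tour of negative cost yields a plan of negative cost. If $x$ is in the core, all the pieces have non-negative cost. So a tour with non-zero label then yields a plan with $a(S)\ne0$ that costs no more than the tour.

It remains to find a cheapest tour with at most $|N|$ edges, and a cheapest such tour with non-zero label. Fix $s$ and $t$. For each $h\le|N|$ and $v\in V_2\setminus\{s,t\}$, consider the walks $s,v_1,\dots,v_h=v$ with all $v_i\in V_2\setminus\{s,t\}$. Store a cheapest one, and a cheapest one whose sum $\sum_i a_{v_i}$ differs from that of the first.

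For any number $\lambda$, if some such walk has a sum different from $\lambda$, then one of the two stored walks is a cheapest such walk. Hence the entries for $h+1$ can be computed from those for $h$. Appending an edge to $t$, and also checking the edge $st$ itself, gives the required tours. ∎

*Proof of Theorem 3.* Lemma 11 separates over every program in the scheme. We first test membership in the core. We then apply the second procedure to a basis of each of the spaces $D_0,\dots,D_\ell$.

The encoding lengths stay polynomial, for the following reason. The optimal value of each round is an excess at the nucleolus. The nucleolus is the only allocation satisfying all the equations $e(S,x)=e(T,x)$ between non-empty proper coalitions, and all the equations $x_v=0$, that hold there. Indeed, along a line of solutions one of the two directions would improve the sorted list of excesses. These equations have coefficients in $\{0,\pm1\}$, so the nucleolus has polynomial encoding length.

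Each program therefore has polynomial facet complexity. By the equivalence of separation and optimization [13], we can solve it and compute the affine hull of its optimal set in polynomial time. There are at most $|N|$ rounds. ∎

*Proof of Theorem 1(1).* Divide all capacities by $g$. The resulting transportation game has $b\le2$ and a non-empty core. Compute its nucleolus by Theorem 3, and multiply by $g$. ∎

## 4 Conclusion

For transportation games, the nucleolus and the kernel have the same boundary of tractability. Both are easy when the capacities lie in $\{g,2g\}$, and both are $\mathrm{FP}^{\mathrm{NP}}$-complete for every other capacity set. For simple games, finding a kernel element is easy when $b\le2$ and $\mathrm{FP}^{\mathrm{NP}}$-complete as soon as a capacity of at least $3$ is allowed. In the hard cases, no rule that selects from the kernel can be evaluated in polynomial time unless $\mathrm P=\mathrm{NP}$.

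We have not addressed the nucleolus of simple games with $b\le2$, which was also raised in [17], and our hardness proofs do not cover unit weights. Theorem 1 also allows the same capacities on both sides of the market. The arms in Theorem 7 rely on this, since they give every player a neighbour of equal capacity. It would be interesting to classify markets with a separate capacity set for each side. The first case to settle is capacity $3$ on one side and capacity $2$ on the other.
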